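# THE ULTRA-DISCRETE ELLIPTIC PAINLEVÉ EQUATION AND ITS SOLUTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the ultra-discrete limit of Sakai's elliptic Painlevé equation. It is a reversible cellular automaton which keeps all the parameters of the equation and its symmetry of type $E_8^{(1)}$, and which coalesces to the ultra-discrete P$_{\rm VI}$ and P$_{\rm III}$. We prove that it has a continuous conserved quantity and that all its solutions are bounded. We solve it by piecewise linear action-angle variables outside a compact set, whose area is zero when the step and the period are incommensurate.

&nbsp;

This paper adds the elliptic Painlevé equation to the equations that have a cellular automaton limit, and integrates the resulting automaton. The ultra-discrete limit [1] turns a difference equation into a piecewise linear one, whose dependent variable can be restricted to integers. Grammaticos, Ohta, Ramani, Takahashi and Tamizhmani [2] used it to obtain ultra-discrete forms of P$_{\rm I}$, P$_{\rm II}$ and P$_{\rm III}$. They found a coalescence cascade and special solutions, and proposed low growth as a necessary condition for integrability. They also observed that the limit needs positive variables, which confined them to equations of multiplicative type. Sakai's classification [3] later showed that the discrete Painlevé equations descend from one that is not multiplicative: its coefficients are elliptic functions of time. We have two aims. The first is to obtain the ultra-discrete form of this master equation. The second is to establish its integrability by solving it.

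The multiplicative equations have been studied at length. The list of [2] was extended in [4], subtraction-free Weyl group actions were constructed in [5], and Ormerod and Yamada [6] obtained the ultra-discrete multiplicative equations from spiralling polygons. Explicit solutions were found in [7,8], and a conjecture on the asymptotics of the ultra-discrete P$_{\rm VI}$ was stated in [9]. Autonomous ultra-discrete QRT mappings were linearised by Nobe [10], and further integrability tests were proposed in [11]. To our knowledge no ultra-discrete form of the elliptic equation has been given. We start from its factorised form, due to Noumi, Tsujimoto and Yamada [12], and use its standard geometric description [3,13]. The idea that symmetries of a degenerating surface act piecewise linearly on a real two-dimensional skeleton is due to Kontsevich and Soibelman [14] (see also [15]). It guided our choice of phase space, but the proofs do not rely on it.

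The difficulty, and the way around it, can be seen on a single theta function. Fix $\ell>0$ and put $\theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z)$ with $p=e^{-2\ell/\epsilon}$. With $(v)_+=\max(v,0)$, the usual limit gives
$$\lim_{\epsilon\to0}\epsilon\log\theta(-e^{-v/\epsilon})=\Theta(v)\equiv\sum_{j\ge0}(-v-2j\ell)_++\sum_{j\ge1}(v-2j\ell)_+ .\tag{1}$$
We shall mostly use $B(v)=\Theta(v)+v/2-v^2/4\ell$. This function is even, has period $2\ell$, and equals $v(2\ell-v)/4\ell$ on $[0,2\ell]$. It lies between $0$ and $\ell/4$, has mean $\ell/6$, and has a convex corner at each multiple of $2\ell$. Correspondingly we put
$$S(v)=e^{v(2\ell-v)/4\ell\epsilon}\,\theta(e^{-v/\epsilon}),\qquad C(v)=e^{v(2\ell-v)/4\ell\epsilon}\,\theta(-e^{-v/\epsilon}).\tag{2}$$
Up to constant factors these are Jacobi's $\vartheta_1$ and $\vartheta_4$, with argument $\pi v/2\ell$ and nome $e^{-\pi^2\epsilon/\ell}$. Thus $f=S^2/C^2$ is an even elliptic function of order two, with periods $2\ell$ and $2\pi i\epsilon$, increasing on $[0,\ell]$. The addition formula reads
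$$\langle v,v'\rangle\equiv S(v+v')S(v-v')=\frac{S(v)^2C(v')^2-C(v)^2S(v')^2}{C(0)^2}.\tag{3}$$
From the product we have, uniformly for $0<v<2\ell$,
$$\epsilon\log C(v)=B(v)+O(\epsilon),\qquad \epsilon\log S(v)=B(v)-\lambda(v)-\lambda(2\ell-v)+O(\epsilon),\tag{4}$$
where $\lambda(v)=-\epsilon\log(1-e^{-v/\epsilon})>0$. The function $C$ is positive and causes no trouble. The function $S$ changes sign, so we need a domain, preserved by the evolution, on which its arguments never cross a zero. Moreover $\lambda(v)$ survives in the limit when $v$ is exponentially small, so the automaton must keep track of it.

Let us now write the discrete equation. Its coefficients are
$$z_n=z_0+n\delta/4,\qquad k_n=z_n+z_{n+1},\qquad a_{i,n}=z_n+(-1)^nc_i,\qquad \sum_{i=1}^8c_i=0,\tag{5}$$
all real, and the equation is
$$R(x_n,x_{n+1};k_n)\,R(x_n,x_{n-1};k_{n-1})=\prod_{i=1}^8\frac{C(x_n+a_{i,n})}{C(x_n-a_{i,n})},\qquad R(x,y;k)=-\frac{\langle x+k,y\rangle}{\langle x-k,y\rangle}.\tag{6}$$
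This is the form given in [12], for the variable $f(x_n)$, with the eight base points displaced by half the imaginary period. The identification with Sakai's equation is checked below.

The function $R$ has period $2\ell$ in $k$, and $R(x,y;-k)=1/R(x,y;k)$. So for $k\notin\ell\mathbb Z$ it is enough to consider $0<k<\ell$. Put
$$\sigma_1=x+y-k,\quad \sigma_2=y+k-x,\quad \sigma_3=x+k-y,\quad \sigma_4=2\ell-x-y-k.\tag{7}$$
Then $R=S(\sigma_3)S(\sigma_4)/S(\sigma_1)S(\sigma_2)$, which is positive on the rectangle where all $\sigma_j>0$. For fixed $0<x<\ell$ this rectangle is the interval $y_-<y<y_+$, with $y_-=|x-k|$ and $y_+=\ell-|\ell-x-k|$. By (3), $R$ is homographic in $f(y)$, so it decreases from $\infty$ to $0$ on this interval. Hence $x\in(0,\ell)$ and $u=R(x,y;k)\in(0,\infty)$ are coordinates on the rectangle. The right-hand side of (6) is positive, so (6) maps each rectangle bijectively onto the next. This is the positivity that we need.

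We can now define the ultra-discrete equation. Its phase space $\Sigma$ consists of the real pairs $(X,U)$, where $X$ is taken modulo $2\ell$ and $(X,U)$ is identified with $(-X,-U)$. It is the strip $0\le X\le\ell$ with each edge folded in two, and is homeomorphic to a plane.

Let $D(X)=B(2X)+B(2k)-B(2X-2k)$. We define a map $(Y,V)=P_k(X,U)$ of $\Sigma$ by
$$Y=k-X,\qquad V=U-2B(2X)+2B(2Y)\qquad\text{if } U\ge D(X),\tag{8a}$$
applied to whichever representative of the point satisfies the inequality. If neither does and $0\le k\le\ell$, we take the representative with $0\le X\le \ell$ and put
$$Y=X+k-2kX/\ell-U,\qquad V=Y+k-2kY/\ell-X.\tag{8b}$$
Other values of $k$ are reached by the rules $P_{k+2\ell}=P_k$ and $P_{-k}(X,-U)=(Y,-V)$, which (8a) already obeys. The *ultra-discrete elliptic Painlevé equation* is
$$(X_{n+1},V_{n+1})=P_{k_n}(X_n,U_n),\qquad U_n+V_n=\sum_{i=1}^8\big(B(X_n+a_{i,n})-B(X_n-a_{i,n})\big).\tag{9}$$

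**(I)** *Each step of (9) is an area-preserving piecewise linear homeomorphism of $\Sigma$, depending continuously on the parameters. If $\ell$, $k_n$ and $a_{i,n}$ are integers, (9) is a reversible cellular automaton in the variables $X_n$ and $\tilde U_n=U_n+2k_nX_n/\ell$.*

Indeed, take $0<k<\ell$ and representatives $X,Y\in[0,\ell]$. Put $\Lambda(x,y)=x+k-y-2kx/\ell$. On the rectangle this equals $B(\sigma_3)+B(\sigma_4)-B(\sigma_1)-B(\sigma_2)$, so that $\Lambda(X,y_-)=D(X)$ and $\Lambda(X,y_+)=-D(-X)$. Thus $Y$ is the point of $[y_-,y_+]$ nearest to $X+k-2kX/\ell-U$, and (8) is equivalent to
$$U=\Lambda(X,Y)+Z_1+Z_2-Z_3-Z_4,\qquad V=\Lambda(Y,X)+Z_1-Z_2+Z_3-Z_4 .\tag{10}$$
Here $\sigma_j\ge0$, $Z_j\ge0$, $\sigma_jZ_j=0$, and at most one $Z_j$ is nonzero. The interior of the rectangle gives (8b), and its four sides give (8a) for the four choices of sign in $\pm X\pm Y\equiv k$.

The symmetry of (10) shows that $P_k$ is an involution. The two formulae (8) have Jacobian $-1$ and agree where they meet. When $k$ tends to a multiple of $\ell$, the domain of (8b) shrinks to the segment $U=0$, where they again agree. So $P_k(X,U)$ is continuous in all its arguments.

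Finally put $\tilde U=U+2kX/\ell$ and $\tilde V=V+2kY/\ell$. Then (8a) becomes $\tilde V=\tilde U+2(Y-X)+2\Theta(2Y)-2\Theta(2X)$, and (8b) becomes $Y=X+k-\tilde U$, $\tilde V=2k-\tilde U$. Since $\sum_i a_{i,n}=2(k_n+k_{n-1})$, the second half of (9) becomes
$$\tilde U_n+\tilde V_n=\sum_{i=1}^8\big(a_{i,n}+\Theta(X_n+a_{i,n})-\Theta(X_n-a_{i,n})\big).\tag{11}$$
Shifting $X$ or $k$ by $2\ell$ changes $\tilde U$ by $4k$ or $4X$. All these formulae are piecewise linear with integer coefficients, which proves (I).

**(II)** *Suppose that $k_n\notin\ell\mathbb Z$ and $X_n\notin\ell\mathbb Z$ for all $n$, and put $u_n=R(x_n,x_{n+1};k_n)$. If solutions of (6) in the rectangles satisfy $(x_n,\epsilon\log u_n)\to(X_n,U_n)$ for $n=0$ as $\epsilon\to0$, then they do so for every $n$. Without these restrictions, every solution of (9) is still a limit of solutions of (6), with parameters tending to the given ones.*

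By (4), $\epsilon\log$ of the right-hand side of (6) tends uniformly to the sum in (9). So we need only treat $P_k$, with $0<k<\ell$ and $0<X,Y<\ell$. We have $\sigma_1+\sigma_4=2\ell-2k$ and $\sigma_2+\sigma_3=2k$, so no $\sigma_j$ approaches $2\ell$. With $\lambda_j=\lambda(\sigma_j)$, (4) gives
$$\begin{aligned}\epsilon\log R(x,y;k)&=\Lambda(x,y)+\lambda_1+\lambda_2-\lambda_3-\lambda_4+O(\epsilon),\\ \epsilon\log R(y,x;k)&=\Lambda(y,x)+\lambda_1-\lambda_2+\lambda_3-\lambda_4+O(\epsilon).\end{aligned}\tag{12}$$
Let $x\to X$, let the first line tend to $U$, and let $Y'$ be a limit point of $y$. If $y_-<Y'<y_+$, all $\lambda_j$ tend to zero and $U=\Lambda(X,Y')$. If $Y'=y_-$, then $\lambda_3,\lambda_4\to0$ and $U\ge\Lambda(X,y_-)$. Similarly $Y'=y_+$ gives $U\le\Lambda(X,y_+)$. In each case $Y'=Y$.

The point $(X,Y)$ is not a vertex of the rectangle, since every vertex has a coordinate equal to $0$ or $\ell$. So at most one $\lambda_j$ fails to tend to zero. The first line of (12) shows that it tends to $Z_j$, and the second line then tends to $V$.

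By area preservation the excluded initial data have zero area. The last assertion of (II) therefore follows from the continuity in (I) and a diagonal argument.

Two questions now arise. Does (9) occupy, among automata, the place that the elliptic equation occupies among mappings? And is it integrable?

For the first, we begin with coalescence. When $\ell\to\infty$, $S$ and $C$ become $2\sinh(v/2\epsilon)$ and $2\cosh(v/2\epsilon)$, which is the usual degeneration to the multiplicative equation of type $E_8^{(1)}$. In (9) it replaces $B(v)$ by $|v|/2$.

The equations of [2] can be reached directly. Suppose that over some range of $n$ we have $0<k_n<\ell$ and $|a_{i,n}|\le\ell$, and that $(X_n,X_{n+1})$ stays inside the rectangle. Then (9) reads
$$X_{n+1}-2X_n+X_{n-1}=4z_n-\sum_{i=1}^8{\rm sgn}(a_{i,n})\min(X_n,|a_{i,n}|).\tag{13}$$
Add $M$ to $X_n$, $M/2$ to $z_n$ and $\frac M2(1,1,-3,-3,-1,-1,3,3)$ to $(c_i)$, and take $\ell\ge3M$. On any finite range of $n$ our suppositions hold for large $M$. Writing $a_i$ for the unshifted $a_{i,n}$, we find for even $n$
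$$\begin{aligned}X_{n+1}-2X_n+X_{n-1}={}&4z_n-a_1-a_2-a_5-a_6+(a_1-X_n)_++(a_2-X_n)_+\\&-(X_n+a_3)_+-(X_n+a_4)_+ .\end{aligned}\tag{14}$$
For odd $n$ the indices $i$ and $i+4$ are exchanged. This is the ultra-discrete form of $q$-P$_{\rm VI}$ [16]. For $z_n=n$, $(c_1,\dots,c_4)=(a,b,c,d)$ and $c_{i+4}=-c_i$, it is exactly the equation u-P$_{\rm III}$ numbered (8f) in [2], from which the cascade of that paper starts.

The symmetry also survives. Let $m=(k,a_1,\dots,a_8)$ be a set of parameters, and put $\delta=4k-\sum a_i$ and $b=(a_1+a_2)/2$. For $1\le i\le7$ let $s_i$ exchange $a_i$ and $a_{i+1}$. With $(Y,V)=P_k(X,U)$, define
$$\begin{aligned}s_0:\ &(k,a_1,a_2)\mapsto(k-b,-a_2,-a_1),\qquad U\mapsto U+\sum_{i=1,2}\big(B(X-a_i)-B(X+a_i)\big),\\ s_8:\ &(k,a_i)\mapsto(-k,a_i-k),\qquad (X,U)\mapsto(-Y,V).\end{aligned}\tag{15}$$
As in (I), these maps preserve area and have integer slopes in the variables $(X,\tilde U)$.

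**(III)** *The transformations $s_0,\dots,s_8$ define an action of the affine Weyl group $W$ of type $E_8^{(1)}$. Its diagram is the chain $s_1,\dots,s_7$, with $s_0$ joined to $s_2$ and $s_8$ joined to $s_0$. The step of (9) is an element $T$ of $W$, and $T^2$ is the translation $a_i\mapsto a_i+\delta/2$, $k\mapsto k+\delta$.*

The maps $s_0,\dots,s_7$ fix $\delta$, $X$ and $U+\sum B(X-a_i)$. They permute the $a_i$ and change an even number of their signs, so they generate the Weyl group of type $D_8$. Call $r$ the element that changes all eight signs. Comparison with (5) and (9) gives $T=rs_8$. Clearly $s_8$ is an involution commuting with $s_1,\dots,s_7$. Only the relation $s_0s_8s_0=s_8s_0s_8$ remains.

We prove it before the limit. There $s_8$ exchanges $x$ and $y$, while $s_0$ fixes $x$ and multiplies $u$ by $\prod_{i=1,2}C(x-a_i)/C(x+a_i)$. For $\beta_1+\beta_2+\beta_3=0$ put
$$Q(x;y_1,y_2,y_3)=\prod_{j=1}^3\langle x+\beta_j,y_j\rangle-\prod_{j=1}^3\langle x-\beta_j,y_j\rangle .$$
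We need the identity
$$\frac{Q(x;y_1,y_2,y_3)}{S(2x)}=\frac{Q(y_1;x,y_3,y_2)}{S(2y_1)}=\frac{Q(y_2;y_3,x,y_1)}{S(2y_2)}.\tag{16}$$
It expresses the equivalence of the three-leg forms of Adler's lattice equation [17], and has a short proof.

By (3), the first two members are linear in $S(y_2)^2$ and $C(y_2)^2$. So it suffices to compare them at $y_2=x\pm\beta_2$, and by the symmetry $\beta\to-\beta$ at $y_2=x-\beta_2$ alone. There the first member is $S(2\beta_2)\langle x+\beta_1,y_1\rangle\langle x+\beta_3,y_3\rangle$. With $v_\pm=y_1\pm\beta_2$ and $v=x+\beta_3$, regrouping the factors gives
$$Q(y_1;x,y_3,y_2)=\langle x+\beta_1,y_1\rangle\big(\langle v_+,v\rangle\langle v_-,y_3\rangle-\langle v_-,v\rangle\langle v_+,y_3\rangle\big).$$
By (3) the difference equals $\langle v_+,v_-\rangle\langle v,y_3\rangle=S(2y_1)S(2\beta_2)\langle v,y_3\rangle$. This proves the first equality. Exchanging the indices $1$ and $2$ gives the second.

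Now take $\beta=(k,b-k,-b)$ and $e=(a_1-a_2)/2+i\pi\epsilon$. The factor by which $s_0$ multiplies $u$ equals $\langle x-b,e\rangle/\langle x+b,e\rangle$. So $s_0$ sends $(x,y)$ to $(x,\bar y)$, where $\bar y$ is the unique root in $[0,\ell]$ of $Q(x;y,\bar y,e)=0$. Both $s_0$ and $s_8$ fix $e$, and they send $\beta$ to $-(\beta_2,\beta_1,\beta_3)$ and $-(\beta_1,\beta_3,\beta_2)$ respectively. By the second and third members of (16), the two words act as
$$s_8s_0s_8:\ (x,y)\to(y,x)\to(y,\bar y)\to(\bar y,y),\qquad s_0s_8s_0:\ (x,y)\to(x,\bar y)\to(\bar y,x)\to(\bar y,y).$$
Both exchange $k$ with $b$ and add $b-k$ to $a_3,\dots,a_8$, so they coincide. By the proof of (II) the relation passes to the limit on a dense set of points and parameters. By continuity it holds everywhere.

The same computation identifies the surface behind (6), which we shall need. Call the parameters *generic* if none of $k$, $a_i$, $a_i\pm a_j$ ($i\ne j$) lies in $\ell\mathbb Z$, for each of the finitely many parameter sets under consideration. In $\mathbb P^1\times\mathbb P^1$, with coordinates $f(x)$ and $f(y)$, the curve $\Gamma:\ t\mapsto(f(t),f(t-k))$ is smooth of bidegree $(2,2)$. Let $\mathcal X_m$ be the blow-up of its eight points $p_i$, given by $t=a_i+i\pi\epsilon$. This is Sakai's surface of elliptic type, and $s_1,\dots,s_8$ are evidently isomorphisms between such surfaces.

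For $s_0$, note that by (16) the function $Q(x;y,\bar y,e)/S(2x)$ is linear in each of the three pairs $(S^2,C^2)$ belonging to $x$, $y$ and $\bar y$. At $p_1$ and $p_2$ both products in $Q$ vanish for every $\bar y$. So $f(\bar y)$ parametrises the pencil of $(1,1)$ curves through these two points. Thus $s_0$ is the elementary transformation that blows them up and contracts the fibres of $f(x)$ through them. Since $Q(t;t-k,t-k+b,e)=0$, it preserves the parameter $t$ on $\Gamma$, and the contracted fibres go to the new base points $t=-a_{1,2}-i\pi\epsilon$. Hence $s_0$ is also an isomorphism, and $T^2$ is Sakai's translation.

We turn to integrability. Put
$$J(X,U)=U+\sum_{i=1}^8B(X-a_i)-2B(2X)-\ell,\qquad \mu(m)=\max\Big(\sum_iB(a_i),\ \sum_iB(a_i+\ell)\Big)-\ell .\tag{17}$$
The terms in $X^2$ cancel, so $J$ is piecewise linear. Since $B(v)+B(v+\ell)\ge\ell/4$, we have $0\le\mu\le\ell$.

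The sum $J(X,U)+J(-X,-U)$ is independent of $U$ and convex on $0\le X\le\ell$. It is therefore bounded by its values at the ends, which are at most $2\mu$. So at most one representative of a point of $\Sigma$ has $J>\mu$, and we call its first coordinate $t$. Then $(t,J)$ are area-preserving coordinates on a half-cylinder $\Omega_m\subset\Sigma$. Each level $J=\eta>\mu$ is a simple closed polygon,
$$U=\eta+\ell-\sum_iB(t-a_i)+2B(2t),\tag{18}$$
and encloses the area $\int_0^{2\ell}U\,dt=2\ell\eta$.

Let $E$ be the continuous function equal to $J$ on $\Omega_m$ and to $\mu$ elsewhere. We define
$$H=\inf_{w\in W}E\circ w,\qquad \mu_0=\inf_{w\in W}\mu(wm),\tag{19}$$
where $w$ acts on both the point and the parameters. Let $g$ be the largest number of which $\ell$ and $\delta$ are both integer multiples, with $g=0$ if $\delta/\ell$ is irrational. Our main result on the dynamics is the following.

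**(IV)** *The function $H$ is continuous on $\Sigma$ and invariant under $W$, and $E=\max(H,\mu)$. Every solution of (9) is bounded. The minimum of $H$ is $\mu_0\le2g$, and it is attained on a compact set $K$ of area $2\ell\mu_0\le4g\ell$. Outside $K$ the levels of $H$ are closed polygons. They carry an angle $\varphi$ modulo $2\ell$ such that $(\varphi,H)$ are locally piecewise linear, area-preserving coordinates, in which the solution of (9) is*
$$H={\rm const},\qquad \varphi_n=\varphi_0-2z_0n-\delta n^2/4 .\tag{20}$$
*If $\ell$, $k_n$ and $a_{i,n}$ are integers, every solution outside $K$ has period dividing $4\ell$, and every integer solution is periodic.*

At high levels this is easy. The maps $s_0,\dots,s_7$ preserve $t$ and $J$. Wherever (8a) applies to $(t,U)$, the map $s_8$ preserves $J$ and sends $t$ to $t-k$. This is always so when $J\ge5\ell/4$, because
$$U-D(t)=J+\ell-\sum_i B(t-a_i)-B(2k)+B(2t)+B(2t-2k)\ \ge\ J-5\ell/4 .$$
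At such levels every $w\in W$ therefore acts as $(t,J)\mapsto(t+\tau(w,m),J)$, where $\tau(w,m)$ is minus the sum of the values of $k$ at which $s_8$ is applied. The essential step is to continue this formula downwards.

**(V)** *Let $m'=wm$, and let $c$ be the larger of $\mu(m)$ and $\mu(m')$. Then $w$ acts as $(t,J)\mapsto(t+\tau(w,m),J)$ on the whole region $J>c$.*

Only the two ends of $w$ enter here. The intermediate parameter sets may have much larger $\mu$, and the point may pass through (8b) any number of times.

To prove (V), suppose first that $\delta/\ell$ is rational. Suppose also that $m$ is generic for the parameter sets met along fixed words for $w$, $r$, $s_8$, $rw$ and $s_8w$. Such $m$ are dense in $\mathbb R^9$.

The fibres of $f(x)$ and $f(y)$ cut $\Gamma$ in pairs of points with sums $0$ and $2k$. So the normal bundle of $\Gamma$ in $\mathcal X_m$ has degree zero and class $4k-\sum a_i=\delta$. It has finite order $N$, independent of $\epsilon$. Hence $\mathcal X_m$ carries a nonconstant rational function $I$ whose only pole is $\Gamma$, of order $N$. This is the classical Halphen pencil [18]. (For $0<j<N$ the bundle $\mathcal O_\Gamma(j\Gamma)$ has no cohomology, so the restriction sequences give $h^1((N-1)\Gamma)=0$ and $h^0(N\Gamma)=2$.)

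Fix a point $q=(X_*,U_*)$ with $0<X_*<\ell$. For each $\epsilon$, subtract a constant from $I$ so that it vanishes at $x=X_*$, $u=e^{U_*/\epsilon}$. We shall take the ultra-discrete limit of $I$.

The equation of $\Gamma$ is $\langle x+k,y\rangle\langle x-k,y\rangle=0$, and $I$ is a form of bidegree $(2N,2N)$ divided by its $N$-th power. By (3), expressing $S(y)^2$ and $C(y)^2$ through these two brackets requires division only by a constant multiple of $S(2x)$. Therefore
$$I=\sum_{|j|\le N}I_j(x)\,u^j,$$
where $I_j$ has poles only at the four half-periods $\omega$, of order at most $2N$. Shifting $x$ by a period multiplies $u$ by a constant of modulus one, so $|I_j|$ is doubly periodic.

The function $G(v)=\epsilon\log|\theta(e^{-v/\epsilon})|+{\rm Re}\,v/2-({\rm Re}\,v)^2/4\ell$ is also doubly periodic. For suitable points $\zeta_{j\nu}$ and constants $A_j$ we have
$$\epsilon\log|I_j(x)|=A_j+\sum_{\nu=1}^{8N}G(x-\zeta_{j\nu})-2N\sum_\omega G(x-\omega),$$
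because a doubly periodic harmonic function is constant. We set $A_j=-\infty$ if $I_j=0$. The product for $\theta$ shows that $G(v)\le B({\rm Re}\,v)+O(\epsilon)$, and that $G(v)-B({\rm Re}\,v)\to0$ uniformly when ${\rm Re}\,v$ stays away from $2\ell\mathbb Z$.

Rescale $I$ so that the largest $A_j$ is zero. Take a sequence $\epsilon\to0$ along which $A_j\to\alpha_j\in[-\infty,0]$ and ${\rm Re}\,\zeta_{j\nu}\to\xi_{j\nu}$ modulo $2\ell$. On the strip $0<X<\ell$ define
$$h(X,U)=\max_j\Big(jU+\alpha_j+\sum_\nu B(X-\xi_{j\nu})-4NB(X)-4NB(X-\ell)\Big).\tag{21}$$
The quadratic terms cancel, so $h$ is convex and piecewise linear. Near a point where $h$ is affine, a single $j$ attains the maximum and $X$ differs from all its $\xi_{j\nu}$. There $\epsilon\log|I|\to h$ uniformly. Since $I$ vanishes at $q$ for every $\epsilon$, *the function $h$ is not affine in any neighbourhood of $q$*.

The generators are isomorphisms of surfaces, so the same $I$ yields a convex function for each parameter set in our list. A priori we must first subtract the largest of the corresponding $A_j$. But at almost every point the discrete transformations converge to the ultra-discrete ones, and they do not change the value of $I$. So the subtracted constants have finite limits and can be restored. The functions $h$ of the different parameter sets are then carried into one another by the maps of $W$.

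We claim that $h$ is constant on each polygon (18) with $\eta>\mu$. Away from $t\equiv a_i$ and $t\in\ell\mathbb Z$ the polygon is straight, so $h$ is locally convex in $t$. At the corners we change the parameter set.

Near $t=a_i$ we apply $r$. The image polygon is (18) with all $a_j$ replaced by $-a_j$, and by genericity it is straight at $t=a_i$.

At $t\in\ell\mathbb Z$ we have $D(t)=0$ and $U\ge\eta-\mu>0$, so (8a) holds nearby. There we apply $s_8$. The image is locally (18) with $t$ and $a_j$ replaced by $t-k$ and $a_j-k$. By genericity it is straight at the point considered, which lies off the edges of the new strip.

Thus $h$ is a locally convex periodic function of $t$, and so it is constant. In other words $h$ depends only on $J$ in $\Omega_m$. For the same reason it depends only on the corresponding function $J'$ in $\Omega_{m'}$.

Now let $q\in\Omega_m$ and $wq\in\Omega_{m'}$, both off the edges, and suppose that $J'\circ w$ is affine in $(t,J)$ near $q$. The function $h$ built from $q$ is nonconstant near $q$. It is a function of $J$ alone, and also of $J'\circ w$ alone. So the differentials of these two functions are proportional, that is, $\partial_t(J'\circ w)=0$ at $q$.

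This applies to almost every $q\in\Omega_m$ at which $E\circ w>\mu(m')$, and elsewhere $E\circ w=\mu(m')$. Since $E\circ w$ is continuous and piecewise linear, it equals a continuous function $\psi(J)$ on $\Omega_m$.

If $\psi(\eta)>\mu(m')$, then $w$ maps the polygon $J=\eta$ injectively into the polygon $J'=\psi(\eta)$, hence onto it. The enclosed areas are equal, so $\psi(\eta)=\eta$. Thus $\psi(\eta)$ is always either $\eta$ or $\mu(m')$, and it is $\eta$ at high levels. By continuity $\psi(\eta)=\eta$ for all $\eta>c$. Consequently
$$\max(E\circ w,c)=\max(E,c)\quad\text{on }\Sigma .\tag{22}$$
Both sides are continuous in $m$, so (22) holds for all parameters.

It remains to find the angle. By (22), area preservation and the behaviour at high levels, $w$ acts on $J>c$ as $t'=t+\rho(J)$, with $\rho$ piecewise linear. From (17) we have locally $dJ=d\tilde U+(j-\delta/2\ell)\,dX$ for some integer $j$. Therefore
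$$dt'=\rho'\,d\tilde U+\big(1+\rho'(j-\delta/2\ell)\big)\,dX .$$
Both coefficients must be integers. If $\delta/\ell$ is irrational this forces $\rho'=0$, so $\rho$ equals its value $\tau(w,m)$ at high levels. Continuity in $m$ extends this to rational $\delta/\ell$, and (V) is proved.

We can now deduce (IV). Write $E_w=E\circ w$ and $\mu_w=\mu(wm)$. Applying (22) to $w'w^{-1}$ gives $\max(E_w,\mu_{w'})=\max(E_{w'},\mu_w)$. Taking the infimum over $w'$ we obtain
$$E_w=\max(H,\mu_w).\tag{23}$$
Hence $0\le E_w-H\le\mu_w-\mu_0$, and $H$ is a uniform limit of continuous functions. It is invariant by definition. From (17) we get $|U|\le E+3\ell/2$, so every solution satisfies $|U_n|\le\max(H,\ell)+3\ell/2$.

For $\eta>\mu_0$ choose $w$ with $\mu_w<\eta$. By (23), the level $H=\eta$ is the image under $w^{-1}$ of a polygon (18), and it encloses the area $2\ell\eta$. Letting $\eta$ decrease to $\mu_0$ shows that $K$ is nonempty and compact, with area $2\ell\mu_0$.

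To bound $\mu_0$, conjugate $T^2$ by even changes of sign. This gives the translations of $(a_i)$ by $\frac\delta2(\pm1,\dots,\pm1)$ with an even number of minus signs. Their combinations include the shift of any single $a_i$ by $2\delta$. Modulo $2\ell$ we can therefore bring $a_1,\dots,a_4$ within $g$ of $0$, and $a_5,\dots,a_8$ within $g$ of $\ell$. Each sum in the definition of $\mu$ is then at most $4\cdot g/2+4\cdot\ell/4$, so $\mu_0\le2g$. If $g=0$ we can come arbitrarily close to these values, and $\mu_0=0$.

On the region $H>\mu_w$ we put $\varphi=t\circ w-\tau(w,m)$. By (V) this does not depend on $w$. It changes by $\tau(T,m)=-k$ under $T$, and summing the $k_n$ gives (20).

The solution itself is recovered as follows. Let $m_n$ be the parameters at time $n$. Choose any $w$ with $\mu(wm_n)<H$, and let $a_i'$ be the parameters of $wm_n$. Then
$$(X_n,U_n)=w^{-1}\Big(t,\ H+\ell-\sum_iB(t-a_i')+2B(2t)\Big),\qquad t=\varphi_n+\tau(w,m_n).\tag{24}$$
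If $H>\ell$ we may always take $w=1$.

For any solution outside $K$, a fixed finite list of elements $w$ serves for all $n$. To see this, consider the shifts of $(k,a_i)$ by multiples of $2\ell$ in which the shifts of the $a_i$ are congruent modulo $4\ell$. The generators preserve this set of shifts, and none of our maps is affected by them. So $H$, $\varphi$ and (24) have period $2\ell$ in $z_n$. If $g>0$, then $z_n$ takes finitely many values modulo $2\ell$. If $g=0$, then for each parity of $n$ the open sets of $z$ on which $\mu_w<H$ cover the circle, and finitely many of them suffice. Thus (24) gives the state at time $n$ in a number of arithmetic operations bounded independently of $n$.

Finally, let $\ell$, $k_n$ and $a_{i,n}$ be integers. Then $\delta=2(k_{n+1}-k_n)$ is even. In $4\ell$ steps $z_n$ changes by $\ell\delta$ and $\varphi_n$ by $-4\ell k_n-\delta\ell(4\ell-1)$, and both are multiples of $2\ell$. So $T^{4\ell}$ is the identity outside $K$. It permutes the finitely many integer states in $K$, which are therefore periodic too. This completes the proof of (IV).

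The restriction to multiplicative equations is thus not intrinsic to the ultra-discrete limit. The cascade of [2] extends to the top of Sakai's classification with its symmetry intact. The automaton found there has bounded solutions, so it meets the low-growth condition of [2] in the strongest form, and for irrational $\delta/\ell$ formula (24) gives almost all its solutions. For rational $\delta/\ell$ we have not described the motion inside $K$, beyond boundedness and the periodicity of integer states. This region is small compared with $\ell^2$ when $g\ll\ell$, but it need not be small in the autonomous case $\delta=0$. We also leave open the construction of an ultra-discrete Lax pair for (9), and the question of a similar limit for the additive equations.
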